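\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ca}{\mathfrak C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sort}{\operatorname{sort}}

\title{The Quasi-Isometry Type of a Higman--Thompson Group\\
Does Not Depend on the Number of Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

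\begin{abstract}
The Higman--Thompson group $V_{n,r}$ consists of the homeomorphisms of the boundary of
$r$ infinite $n$-ary trees which are locally prefix replacements, and $T_{n,r}$ is the
subgroup preserving the cyclic order.  For fixed $n$, the isomorphism types of these
groups vary with $\gcd(n-1,r)$.  A basic question about their large-scale geometry is
whether non-isomorphic members of either family can be quasi-isometric.  We show that
they can: for all $n\geq2$ and $r,s\geq1$, the group $V_{n,r}$ is bi-Lipschitz equivalent
to $V_{n,s}$, and $T_{n,r}$ is bi-Lipschitz equivalent to $T_{n,s}$.  We also show that
none of the groups $V_{n,r}$, including Thompson's group $V$, is quasi-isometrically
rigid.
\end{abstract}

\section{Introduction}

Let $n\geq2$ and $r\geq1$, and let $\Ca_r$ be the boundary of a forest of $r$ infinite
rooted $n$-ary trees.  The Higman--Thompson group $V_{n,r}$ is the group of homeomorphisms
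of $\Ca_r$ which are locally given by prefix replacements.  Its subgroups $F_{n,r}$ and
$T_{n,r}$ preserve the lexicographic order and the associated cyclic order, respectively;
see \cite{Higman1974,Brown1987}.  For $n=2$ and $r=1$ these are Thompson's groups $V$,
$F$ and $T$.

Let $G$ and $H$ be finitely generated groups with word metrics $d_G$ and $d_H$.  They are
\emph{bi-Lipschitz equivalent} if there are a bijection $\Theta:G\to H$ and a constant
$C\geq1$ such that
\[
        C^{-1}d_G(g,h)\leq d_H(\Theta(g),\Theta(h))\leq C\,d_G(g,h)
        \qquad(\forall g,h\in G).
\]
Such groups are in particular quasi-isometric.  The groups $G$ and $H$ are
\emph{virtually isomorphic} if they have finite-index subgroups which become isomorphic
after factoring out finite normal subgroups.  We call $G$ \emph{quasi-isometrically rigid}
if every finitely generated group quasi-isometric to $G$ is virtually isomorphic to $G$.

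The algebraic role of the parameter $r$ is well understood.  The isomorphism type of
$F_{n,r}$ does not depend on it \cite{Brown1987}.  The derived subgroup $V_{n,r}^+$ of
$V_{n,r}$ is simple and has index at most $2$, and Higman \cite{Higman1974} and Pardo
\cite{Pardo2011} proved that
\begin{equation}\label{eq:pardo}
        V_{n,r}^+\cong V_{m,s}^+
        \quad\Longleftrightarrow\quad
        n=m\ \text{ and }\ \gcd(n-1,r)=\gcd(n-1,s).
\end{equation}
Some features of $V_{n,r}$ are nevertheless independent of $r$.  This is the case for its
homology \cite{SzymikWahl2019} and for the stabilizers of rational points
\cite{BelkHydeMatucci}.

Much less is known about the geometry.  Burillo, Cleary and Stein constructed
quasi-isometric embeddings between the groups $F_{n,1}$ \cite{BurilloClearyStein2001}, and
Golan proved that all subgroups of $F$ isomorphic to $F$ are undistorted \cite{Golan2026}.
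All the Higman--Thompson groups are of type $F_\infty$ \cite{Brown1987}.  The Dehn
functions of $F$ and of the groups $T_{n,1}$ are quadratic \cite{Guba2006,Migliorini},
and that of $V$ is at most sextic \cite{Lorrain2026}.

Infinite families of pairwise non-quasi-isometric finitely presented simple groups were
found by Caprace and R\'emy \cite{CapraceRemy2010} and by Skipper, Witzel and Zaremsky
\cite{SWZ2019}.  For the groups $V_{n,r}^+$, which form the oldest infinite family of
finitely presented infinite simple groups, the corresponding question has remained open:
are non-isomorphic members of the family non-quasi-isometric?  To our knowledge, no two
non-isomorphic groups $V_{n,r}$, and no two non-isomorphic groups $T_{n,r}$, were known to
be quasi-isometric.

The answer is negative, and in fact the word metric does not detect $r$ at all.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $r,s\geq1$.  Then $V_{n,r}$ is bi-Lipschitz equivalent to $V_{n,s}$, and
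$T_{n,r}$ is bi-Lipschitz equivalent to $T_{n,s}$.
\end{theorem}

For $n=2$ the theorem only compares isomorphic groups.  The next result applies to
Thompson's group $V$ as well.  Let $W_n=C(\Ca_1,\Z/n!\Z)\rtimes V_{n,1}$, where
$C(\Ca_1,\Z/n!\Z)$ is the additive group of locally constant functions.

\begin{theorem}\label{thm:labels}
For every $n\geq2$, the group $V_{n,1}$ is bi-Lipschitz equivalent to $W_n$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $n\geq2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item As $r$ ranges over the divisors of $n-1$, the groups $V_{n,r}$ are quasi-isometric
and pairwise not virtually isomorphic, and the groups $T_{n,r}$ are quasi-isometric and
pairwise non-isomorphic.
\item No group $V_{n,r}$ is quasi-isometrically rigid.  In particular, $V$ is not.
\end{enumerate}
\end{corollary}

We do not decide whether the quasi-isometry type depends on $n$.

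The proof of Theorem~\ref{thm:main} shares the idea of changing the number of roots with
\cite{Golan2026}.  There an
isomorphism of subgroups, implemented by a monotone map, is extended piece by piece to
the larger groups of piecewise maps; the number of roots is then changed by a
conjugation, and word lengths are compared through the pieces.  Our monotone map is a
homeomorphism $\Ca_r\to\Ca_s$ which shifts the cones accumulating at one point.  It
conjugates the two stabilizers of that point, as in \cite{Brown1987,BelkHydeMatucci}.  To
extend this isomorphism to the whole group, we split each element into an infinite
sequence of pieces.  The extension is no longer a homomorphism, and it requires finitely
much information about the position of each piece to be stored inside the pieces.  This
is done with a theorem of Whyte \cite{Whyte1999}, in the spirit of the bi-Lipschitz
replacement of lamp groups in \cite{Dyubina2000}.  For $T_{n,r}$, and only there, we use
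the recent theorem that $F$ is nonamenable \cite{OpenAI2026,KimLodha2026}.

The proof of Theorem~\ref{thm:labels} trades labels on a tree for labels from a larger
alphabet.  This phenomenon goes back to Ornstein and Weiss \cite{OrnsteinWeiss1987}, and
a version of it was used for lamplighter groups by Genevois and Tessera
\cite{GenevoisTessera2024}.

\section{Preliminaries}

\subsection{Cones and the Higman--Thompson groups}

Throughout, $n\geq2$ is fixed and maps are composed from right to left.  Let $\Ca$ be the
Cantor space of infinite words over $\{0,\ldots,n-1\}$.  For $k\geq1$ put
\[
        \Ca_k=\{0,\ldots,k-1\}\times\Ca,
\]
and identify $\Ca_1$ with $\Ca$.  Points of $\Ca_k$ are written as $x=x_0x_1x_2\cdots$,
where $x_0$ is the \emph{root}, and are ordered lexicographically.  Given maps
$q_1,\ldots,q_k$ from $\Ca$ to a set $Z$, let $[q_1,\ldots,q_k]:\Ca_k\to Z$ be the map
which equals $q_i$ on the $i$th copy of $\Ca$.

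In a disjoint union of copies of $\Ca$, a \emph{cone} $u\Ca$ is the set of points of one
copy which have a given prefix.  The \emph{canonical map} $u\Ca\to v\Ca$ is
$u\xi\mapsto v\xi$.  A map is \emph{locally canonical} if every point lies in a cone on
which the map is canonical.  Thus $V_{n,r}$ is the group of locally canonical bijections
of $\Ca_r$.  The groups $F_{n,r}$, $T_{n,r}$ and $V_{n,r}$ are finitely generated
\cite{Higman1974,Brown1987}.

Every partition of $\Ca_k$ into cones is obtained from the partition into $k$ copies of
$\Ca$ by repeatedly cutting a cone into $n$ cones.  Hence its cardinality is congruent to
$k$ modulo $n-1$, and there are only finitely many such partitions of each cardinality.
By compactness, a locally canonical bijection $\tau:\Ca_k\to\Ca_l$ is canonical on each
cone of some such partition.  The images of these cones partition $\Ca_l$, so the
existence of $\tau$ implies
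\begin{equation}\label{eq:congruence}
        k\equiv l\pmod{n-1}.
\end{equation}

\subsection{Bounded sets of pairs}

Let $G$ be a finitely generated group, with the left-invariant word metric.  A set
$E\subseteq G\times G$ is \emph{bounded} if $\{h^{-1}g:(g,h)\in E\}$ is finite, that is,
if $d_G$ is bounded on $E$.

\begin{lemma}\label{lem:criterion}
Let $\Theta:G\to H$ be a bijection between finitely generated groups.  Suppose that a set
$E\subseteq G\times G$ is bounded if and only if $(\Theta\times\Theta)(E)$ is bounded.
Then $\Theta$ is a bi-Lipschitz equivalence.
\end{lemma}

\begin{proof}
The set of pairs at distance $1$ in $G$ is bounded, so its image consists of pairs at
distance at most some constant $C$.  The triangle inequality along a geodesic shows that
$\Theta$ is $C$-Lipschitz.  The same argument applies to $\Theta^{-1}$.
\end{proof}

\subsection{Nonamenability}

We use two results in the following forms.  For an exposition of the second, see
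\cite{KimLodha2026}.

\begin{theorem}[Whyte \cite{Whyte1999}]\label{thm:whyte}
Every quasi-isometry between finitely generated nonamenable groups is at bounded distance
from a bijection.
\end{theorem}

\begin{theorem}[OpenAI \cite{OpenAI2026}]\label{thm:nonamenable}
Thompson's group $F$ is nonamenable.
\end{theorem}

The group $F_{n,1}$ contains a copy of $F$ \cite{BurilloClearyStein2001}, so it is
nonamenable.  The nonamenability of $V_{n,1}$ is classical, since it contains nonabelian
free subgroups.

\begin{lemma}[Absorption of labels]\label{lem:absorb}
Let a finitely generated nonamenable group $\Gamma$ act freely on the right on a set $P$,
and let $N\geq1$.  There are a bijection
\[
        \beta_N:P\times\{1,\ldots,N\}\longrightarrow P
\]
and a finite set $D\subseteq\Gamma$ such that $\beta_N(p,j)\in pD$ for all $p$ and $j$.
For $N=1$ we may take $\beta_1(p,1)=p$.
\end{lemma}

\begin{proof}
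The projection $\Gamma\times\Z/N\Z\to\Gamma$ is a quasi-isometry.  By
Theorem~\ref{thm:whyte} there is a bijection $\alpha:\Gamma\times\{1,\ldots,N\}\to\Gamma$
for which the set $D$ of all elements $\gamma^{-1}\alpha(\gamma,j)$ is finite.  Choose a
point $p^\circ$ in each orbit and put
$\beta_N(p^\circ\gamma,j)=p^\circ\alpha(\gamma,j)$.
\end{proof}

\section{Sequences of pieces}\label{sec:sequences}

In Sections~\ref{sec:sequences}--\ref{sec:sorting}, the letter $X$ stands for $V$ or $T$.
We first construct a space $\cS$ which depends on $n$ and $X$ but not on $r$.

\subsection{The space \texorpdfstring{$\cS$}{S}}

Let $Y$ be the disjoint union of copies of $\Ca$ indexed by the positive integers, and let
$e_i:\Ca\to Y$ be the inclusion of the $i$th copy.  Order each copy lexicographically and
place $e_{i+1}(\Ca)$ to the left of $e_i(\Ca)$.

A \emph{piece} is an injective locally canonical map $p:\Ca\to Y$; when $X=T$ we also
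require $p$ to be increasing.  Let $\cP$ be the set of pieces, and put
\[
        \Gamma=V_{n,1}\ \text{ if }X=V,
        \qquad
        \Gamma=F_{n,1}\ \text{ if }X=T.
\]
The nonamenable group $\Gamma$ acts freely on $\cP$ by precomposition.  This action does
not change the image of a piece.

A \emph{signed piece} is a pair $(\eps,p)$ with $\eps\in\{-,+\}$ and $p\in\cP$.  Let
$\cS$ be the set of sequences $\bp=((\eps_i,p_i))_{i\geq1}$ of signed pieces satisfying
the following conditions.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item The images $p_i(\Ca)$ form a partition of $Y$.
\item There is $d\in\Z$ such that $(\eps_i,p_i)=(+,e_{i+d})$ for all large $i$.
\item If $X=T$, then the images of the positive pieces occur in the sequence from right
to left, the images of the negative pieces occur from left to right, and the image of
each positive piece is to the left of the image of each negative piece.
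\end{enumerate}
For large $k$, the map $[p_1,\ldots,p_k]$ is a locally canonical bijection from $\Ca_k$
onto the first $k+d$ copies of $\Ca$ in $Y$.  By \eqref{eq:congruence}, the integer $d$
in (S2) therefore satisfies
\begin{equation}\label{eq:offset}
        d\equiv0\pmod{n-1}.
\end{equation}

\subsection{Transitions}

Let $\bp,\bp'\in\cS$.  A locally canonical bijection $\tau:\Ca_k\to\Ca_l$ is a
\emph{transition} from $\bp$ to $\bp'$ if
\begin{align}
        [p_1,\ldots,p_k]&=[p'_1,\ldots,p'_l]\circ\tau,\label{eq:head}\\
        (\eps_{k+i},p_{k+i})&=(\eps'_{l+i},p'_{l+i})\qquad(\forall i\geq1).
        \label{eq:tail}
\end{align}
A set $E\subseteq\cS\times\cS$ is \emph{bounded} if there is a finite set of maps which
contains a transition for every pair in $E$.

\subsection{Blocks}

Now fix $r\geq1$, and put
\[
        k_j=r-1+j(n-1)\qquad(j\geq0).
\]
The \emph{$r$-blocks} are the sets
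\[
        B_0=\{1,\ldots,k_0\},
        \qquad
        B_j=\{k_{j-1}+1,\ldots,k_j\}\quad(j\geq1).
\]
Thus $B_0$ has $r-1$ elements and all other blocks have $n-1$ elements.  A finite sequence
of signed pieces is \emph{sorted} if its negative terms precede its positive terms.  Let
$\cS_r\subseteq\cS$ be the set of sequences whose restriction to every $r$-block is
sorted.

A transition $\tau:\Ca_k\to\Ca_l$ is \emph{$r$-aligned} if $k=k_j$ and $l=k_{j'}$ for
some $j,j'\geq1$.

\begin{lemma}\label{lem:aligned}
If $E\subseteq\cS\times\cS$ is bounded, then some finite set of maps contains an
$r$-aligned transition for every pair in $E$.
\end{lemma}

\begin{proof}
Let $\tau:\Ca_k\to\Ca_l$ be a transition from $\bp$ to $\bp'$, and let $t\geq0$.  Extend
$\tau$ to a map $\Ca_{k+t}\to\Ca_{l+t}$ by sending the last $t$ copies of $\Ca$
canonically, and in order, onto the last $t$ copies.  By \eqref{eq:tail}, the extension
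is also a transition from $\bp$ to $\bp'$.  By \eqref{eq:congruence}, we can choose $t$,
depending only on $\tau$, so that the extension is $r$-aligned.
\end{proof}

\section{Splitting an element at a point}

We identify $X_{n,r}$ with $\cS_r$ and show that the identification preserves bounded
sets of pairs.

\subsection{Side cones}

Let $x=x_0x_1x_2\cdots\in\Ca_r$, and put $N_j(x)=x_0\cdots x_j\Ca$.  The \emph{side cones}
of $x$ in \emph{layer} $j\geq0$ are the cones
\[
        x_0\cdots x_{j-1}a\,\Ca,\qquad a\neq x_j.
\]
Such a cone is \emph{negative} if $a<x_j$ and \emph{positive} if $a>x_j$.  The side cones
partition $\Ca_r\setminus\{x\}$.

List the side cones layer by layer.  Within each layer, list first the negative cones
from left to right and then the positive cones from right to left.  Let $c_i^x$ be the
canonical map from $\Ca$ onto the $i$th cone of the list, and let $\eps_i^x$ be the sign
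of that cone.  Layer $j$ occupies the positions in the block $B_j$, and
\begin{equation}\label{eq:letters}
        x_j=\#\{i\in B_j:\eps_i^x=-\}.
\end{equation}
Consequently, $x\mapsto(\eps_i^x)_{i\geq1}$ is a bijection from $\Ca_r$ onto the set of
sign sequences which are sorted on every $r$-block.  For $j\geq1$, the map
\[
        C_j^x=[c_1^x,\ldots,c_{k_j}^x]:\Ca_{k_j}\longrightarrow\Ca_r\setminus N_j(x)
\]
is a locally canonical bijection which depends only on the cone $N_j(x)$.

\begin{lemma}\label{lem:tails}
Let $f:\Ca_r\to\Ca_r$ be a bijection with $f(x)=y$.  Let $j,j'\geq1$, and put $k=k_j$ and
$l=k_{j'}$.  Then $f$ maps $N_j(x)$ canonically onto $N_{j'}(y)$ if and only if
\begin{equation}\label{eq:side-tail}
        \eps_{k+i}^x=\eps_{l+i}^y
        \quad\text{and}\quad
        f\circ c_{k+i}^x=c_{l+i}^y
        \qquad(\forall i\geq1).
\end{equation}
\end{lemma}

\begin{proof}
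If $f$ maps $N_j(x)$ canonically onto $N_{j'}(y)$, then $x_{j+i}=y_{j'+i}$ for all
$i\geq1$.  So $f$ maps the cones of layer $j+i$ of $x$ canonically onto those of layer
$j'+i$ of $y$, preserving signs and the order of the list.  This is
\eqref{eq:side-tail}.

Conversely, assume \eqref{eq:side-tail}.  By \eqref{eq:letters} we have
$x_{j+i}=y_{j'+i}$ for all $i\geq1$.  Hence the canonical map $N_j(x)\to N_{j'}(y)$ sends
$x$ to $y$, and by the first part it also satisfies \eqref{eq:side-tail}.  It therefore
agrees with $f$ at $x$ and on every side cone contained in $N_j(x)$, that is, on all of
$N_j(x)$.
\end{proof}

\subsection{The code of an element}

Let $\omega=000\cdots$ be the least point of $\Ca_r$.  All of its side cones are positive,
and they are listed from right to left.  Hence the equations
\[
        \kappa_r\circ c_i^\omega=e_i\qquad(i\geq1)
\]
define an increasing locally canonical bijection
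$\kappa_r:\Ca_r\setminus\{\omega\}\to Y$.  For $g\in X_{n,r}$, put $x=g^{-1}(\omega)$ and
define the \emph{code} of $g$ by
\begin{equation}\label{eq:code}
        \pi_r(g)=\bigl((\eps_i^x,\ \kappa_r\circ g\circ c_i^x)\bigr)_{i\geq1}.
\end{equation}

\begin{proposition}\label{prop:code}
The map $\pi_r$ is a bijection from $X_{n,r}$ onto $\cS_r$.
\end{proposition}

\begin{proof}
Suppose first that $X=V$.  Let $g\in V_{n,r}$.  The signs of $\pi_r(g)$ are sorted on
every block, and (S1) holds because the side cones partition $\Ca_r\setminus\{x\}$.  For
some $j,j'\geq1$, the element $g$ maps $N_j(x)$ canonically onto $N_{j'}(\omega)$.
Lemma~\ref{lem:tails} then gives (S2), with $d=k_{j'}-k_j$.  Thus $\pi_r(g)\in\cS_r$.

Conversely, let $\bp\in\cS_r$.  Its signs are the signs of the side cones of a unique
point $x\in\Ca_r$.  By (S1), the equations
\[
        g(x)=\omega,\qquad g\circ c_i^x=\kappa_r^{-1}\circ p_i\quad(i\geq1)
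\]
define a bijection $g$ of $\Ca_r$, which is locally canonical away from $x$.  By
\eqref{eq:offset}, for every large $j$ there is $j'\geq1$ with $k_j+d=k_{j'}$.  So (S2)
and Lemma~\ref{lem:tails} show that $g$ is canonical on $N_j(x)$ for large $j$.  Hence
$g\in V_{n,r}$, and $g$ is the only element with code $\bp$.

It remains to characterize $T_{n,r}$ inside $V_{n,r}$.  Order $\Ca_r\setminus\{x\}$ by
placing the points greater than $x$ before the points smaller than $x$, with each part
ordered as usual.  Since $g(x)$ is the least point of $\Ca_r$, the element $g$ preserves
the cyclic order if and only if it is increasing on $\Ca_r\setminus\{x\}$ for this order.
The positive side cones of $x$ are listed from right to left, the negative ones are listed
from left to right, and $\kappa_r$ is increasing.  Thus $g\in T_{n,r}$ if and only if all
the maps in its code are increasing and the order conditions in (S3) hold.
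\end{proof}

\begin{proposition}\label{prop:metric}
A set $E\subseteq X_{n,r}\times X_{n,r}$ is bounded if and only if
$(\pi_r\times\pi_r)(E)$ is bounded in $\cS\times\cS$.
\end{proposition}

\begin{proof}
For a pair $(g,h)\in E$, write
\[
        f=h^{-1}g,\quad x=g^{-1}(\omega),\quad y=h^{-1}(\omega)=f(x),\quad
        \bp=\pi_r(g),\quad\bp'=\pi_r(h).
\]
Let $j,j'\geq1$, $k=k_j$ and $l=k_{j'}$.  By \eqref{eq:code}, condition \eqref{eq:tail}
is equivalent to \eqref{eq:side-tail}, and condition \eqref{eq:head} is equivalent to
\begin{equation}\label{eq:outside}
        f\circ C_j^x=C_{j'}^y\circ\tau.
\end{equation}
By Lemma~\ref{lem:tails}, a locally canonical bijection $\tau:\Ca_k\to\Ca_l$ is therefore
a transition from $\bp$ to $\bp'$ if and only if $f$ maps $N_j(x)$ canonically onto
$N_{j'}(y)$ and \eqref{eq:outside} holds.

Suppose that $E$ is bounded, so that only finitely many elements $f$ occur.  For each of
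them, fix a partition of $\Ca_r$ into cones on which $f$ is canonical.  Choose it so that
none of the cones, and none of their images, is a whole copy of $\Ca$.  The cone
containing $x$ is some $N_j(x)$ and its image is some $N_{j'}(y)$, with $j,j'\geq1$.  Then
\[
        \tau=(C_{j'}^y)^{-1}\circ f\circ C_j^x
\]
is a transition from $\bp$ to $\bp'$.  It depends only on $f$ and on the chosen cone of
the partition, so finitely many transitions suffice.

Conversely, suppose that the set of pairs of codes is bounded.  By
Lemma~\ref{lem:aligned}, each pair has an $r$-aligned transition $\tau$ from a fixed
finite set.  The element $f$ is determined by $\tau$ and the two cones $N_j(x)$ and
$N_{j'}(y)$: it is canonical on $N_j(x)$, and is given by \eqref{eq:outside} elsewhere.
Since $\tau$ determines $j$ and $j'$, there are finitely many possibilities for these
cones.  Hence only finitely many elements $f$ occur.
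\end{proof}

\section{Sorting the blocks}\label{sec:sorting}

We next show that $\cS_r$ has the same geometry as the whole of $\cS$.  Sorting a block
forgets the pattern of its signs.  We record that pattern in one of the pieces of the
block.

\subsection{One block}

For every $N\geq1$, fix a bijection $\beta_N:\cP\times\{1,\ldots,N\}\to\cP$ as in
Lemma~\ref{lem:absorb}, with $\beta_1(p,1)=p$.  For all $t\geq1$ and $0\leq a\leq t$,
fix a numbering of the $\binom ta$ sequences of $t$ signs in which exactly $a$ signs are
negative.

Let $B$ be a sequence of $t\geq1$ signed pieces, $a$ of which are negative.  Put
$N=\binom ta$, and let $j$ be the number of its sequence of signs.  Define $\sort_t(B)$
in two steps.  First, move the negative terms in front of the positive terms, keeping the
order of the terms of each sign.  Second, replace the piece $q$ in the first term of the
resulting sequence by $\beta_N(q,j)$.  Let $\sort_0$ fix the empty sequence.

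\begin{lemma}\label{lem:one-block}
The map $\sort_t$ is a bijection from the set of all sequences of $t$ signed pieces onto
the set of sorted ones.  It has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item It preserves the sequence of images of the positive pieces and the sequence of
images of the negative pieces.
\item It fixes every sequence whose signs are all positive.
\item The pieces of $\sort_t(B)$ are obtained by permuting those of $B$ and precomposing
each with an element of a finite subset of $\Gamma$ which depends only on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sorted sequence determines $a$, and hence $N$.  Applying $\beta_N^{-1}$ to its first
piece gives a piece $q$ and a number $j$.  Replace the first piece by $q$, and interleave
the negative and positive terms according to the $j$th sequence of signs.  This is the
inverse of $\sort_t$.  Property (1) holds because the action of $\Gamma$ preserves images.
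Property (2) holds because $N=1$ when $a=0$.  Property (3) follows from
Lemma~\ref{lem:absorb}, since only finitely many values of $N$ occur for a given $t$.
\end{proof}

\subsection{All blocks}

For $\bp\in\cS$, let $\Sigma_r(\bp)$ be obtained by applying $\sort_{r-1}$ to the terms in
$B_0$, and $\sort_{n-1}$ to the terms in each $B_j$ with $j\geq1$.

\begin{proposition}\label{prop:sorting}
The map $\Sigma_r$ is a bijection from $\cS$ onto $\cS_r$.  A set
$E\subseteq\cS\times\cS$ is bounded if and only if $(\Sigma_r\times\Sigma_r)(E)$ is
bounded.
\end{proposition}

\begin{proof}
The same rule defines a bijection from all infinite sequences of signed pieces onto those
which are sorted on every $r$-block.  By Lemma~\ref{lem:one-block}(1), a sequence
satisfies (S1) and (S3) if and only if its image does.  If either of the two sequences has
only finitely many negative terms, then so does the other, and by
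Lemma~\ref{lem:one-block}(2) they agree from some point on.  Thus (S2) is also preserved
in both directions.  This proves the first assertion.

Let $\bp,\bp'\in\cS$, and denote the pieces of $\Sigma_r(\bp)$ and $\Sigma_r(\bp')$ by
$q_i$ and $q_i'$.  Let $k=k_j$ and $l=k_{j'}$, where $j,j'\geq1$.  The terms after
position $k$, and those after position $l$, are divided into blocks of length $n-1$.  The
same bijection $\sort_{n-1}$ is applied to all these blocks.  Hence \eqref{eq:tail} holds
for $\bp,\bp'$ if and only if it holds for $\Sigma_r(\bp),\Sigma_r(\bp')$.  Moreover,
Lemma~\ref{lem:one-block}(3) gives
\[
        [q_1,\ldots,q_k]=[p_1,\ldots,p_k]\circ\sigma,
        \qquad
        [q_1',\ldots,q_l']=[p_1',\ldots,p_l']\circ\sigma',
\]
where $\sigma$ and $\sigma'$ lie in finite subsets of $V_{n,k}$ and $V_{n,l}$ which are
independent of $\bp$ and $\bp'$.

It follows that $\tau:\Ca_k\to\Ca_l$ is a transition from $\bp$ to $\bp'$ if and only if
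$(\sigma')^{-1}\circ\tau\circ\sigma$ is a transition from $\Sigma_r(\bp)$ to
$\Sigma_r(\bp')$.  So a finite set of $r$-aligned transitions for either of $E$ and
$(\Sigma_r\times\Sigma_r)(E)$ gives a finite set of transitions for the other.
Lemma~\ref{lem:aligned} completes the proof.
\end{proof}

\section{Hierarchies and locally constant functions}

This section prepares the proof of Theorem~\ref{thm:labels}.  Put $A=\Z/n!\Z$ and
$M=C(\Ca,A)$.  The product in $W_n=M\rtimes V_{n,1}$ is
$(f,g)(f',h)=(f+f'\circ g^{-1},gh)$, so that
\begin{equation}\label{eq:W-difference}
        (f',h)^{-1}(f,g)=\bigl((f-f')\circ h,\ h^{-1}g\bigr).
\end{equation}
The group $V_{n,1}$ acts transitively on the proper cones of $\Ca$, and their indicator
functions generate $M$.  Hence $W_n$ is finitely generated.

\subsection{The hierarchy of an element}

The \emph{hierarchy} of $g\in V_{n,1}$ is the family of sets
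\[
        \cH(g)=\{g(u\Ca):u\text{ is a finite word}\}.
\]
Under inclusion it is a rooted $n$-ary tree with root $\Ca$.  Denote the children of
$U\in\cH(g)$ by $U^0,\ldots,U^{n-1}$, in increasing order of their least points.  This
numbering depends only on the hierarchy, and $\min U^0=\min U$.  For $U=g(u\Ca)$, define a
permutation $b_g(U)\in\Sym(n)$ of $\{0,\ldots,n-1\}$ by
\[
        g(ua\Ca)=U^{b_g(U)(a)}.
\]
If $g$ is canonical on $u\Ca$, then $U$ is a cone, its descendants are its subcones, and
$b_g(U)$ is the identity.  This is the case for all but finitely many $U$.

Given a hierarchy $\cH$ and a function $f\in M$, define $\partial f:\cH\to A^{n-1}$ by
\[
        \partial f(U)=\bigl(f(\min U^a)-f(\min U)\bigr)_{1\leq a\leq n-1}.
\]

\begin{lemma}\label{lem:coordinates}
Let $\cH$ be the hierarchy of an element of $V_{n,1}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The map $g\mapsto b_g$ is a bijection from $\{g\in V_{n,1}:\cH(g)=\cH\}$ onto the
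set of finitely supported functions $\cH\to\Sym(n)$.
\item The map $f\mapsto(f(\min\Ca),\partial f)$ is a bijection from $M$ onto the set of
pairs consisting of an element of $A$ and a finitely supported function $\cH\to A^{n-1}$.
\item A function $f\in M$ is constant on $U\in\cH$ if and only if $\partial f$ vanishes on
$U$ and all its descendants.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b:\cH\to\Sym(n)$ be finitely supported.  Put $U_\varnothing=\Ca$, and define
recursively $U_{ua}=(U_u)^{b(U_u)(a)}$.  We have $\cH(g)=\cH$ and $b_g=b$ if and only if
$g(u\Ca)=U_u$ for all $u$, and this condition determines $g$.  For large $j$, each $U_u$
with $|u|=j$ is a cone whose descendants are its subcones, and $b$ is trivial on it and on
its descendants.  The element which maps $u\Ca$ canonically onto $U_u$ for all $|u|=j$
therefore satisfies the condition.  This proves (1).

The least points of the descendants of $U$ are dense in $U$.  The values of $f$ at these
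points are computed recursively from $f(\min U)$ and the values of $\partial f$ on $U$ and
its descendants.  This proves (3) and the injectivity in (2).  A locally constant function
is constant on all but finitely many members of $\cH$, so $\partial f$ is finitely
supported.  Conversely, suppose that the prescribed function on $\cH$ vanishes from level
$j$ on.  The recursion assigns a value to the least point of each member of level $j$.
The function which takes that value on the whole member has the prescribed data.
\end{proof}

\subsection{Bounded sets of pairs}

Let $\cU$ be a finite partition of $\Ca$.  Two elements $g,h\in V_{n,1}$ \emph{agree
below} $\cU$ if the following holds.  Every $U\in\cU$ belongs to both $\cH(g)$ and
$\cH(h)$, it has the same descendants in the two hierarchies, and $b_g=b_h$ on $U$ and its
descendants.  Two elements $(f,g),(f',h)\in W_n$ \emph{agree below} $\cU$ if $g$ and $h$
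do, and also $\partial f=\partial f'$ on the members of $\cU$ and their descendants.

\begin{lemma}\label{lem:agree}
A set of pairs in $V_{n,1}$, or in $W_n$, is bounded if and only if there is $m$ such that
each of its pairs agrees below a partition with at most $m$ members.
\end{lemma}

\begin{proof}
Suppose that $U=g(u\Ca)=h(v\Ca)$.  By induction on the length of $w$, the conditions on
$g$ and $h$ at $U$ hold if and only if $g(uw\Ca)=h(vw\Ca)$ for every finite word $w$.
This says that $g^{-1}h$ maps $v\Ca$ canonically onto $u\Ca$.  In that case, by
Lemma~\ref{lem:coordinates}(3), the condition on $\partial f$ and $\partial f'$ at $U$
says that $(f-f')\circ h$ is constant on $v\Ca$.

Thus $(f,g)$ and $(f',h)$ agree below a partition with at most $m$ members if and only if
$\Ca$ can be partitioned into at most $m$ cones, on each of which $g^{-1}h$ is canonical
and $(f-f')\circ h$ is constant.  This is a condition on the element
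\eqref{eq:W-difference}.  For a given $m$ it is satisfied by only finitely many elements
of $W_n$, and every element satisfies it for some $m$.  This proves the lemma for $W_n$.
The case of $V_{n,1}$ is obtained by taking $f=f'=0$.
\end{proof}

\subsection{Moving labels to the parents}

Fix a bijection $\iota:\Sym(n)\to A$ which sends the identity to $0$.  For
$g\in V_{n,1}$, Lemma~\ref{lem:coordinates} gives a unique element $\Psi(g)=(f,\bar g)$ of
$W_n$ such that $\cH(\bar g)=\cH(g)$ and, for all $U\in\cH(g)$,
\begin{equation}\label{eq:Psi}
        b_{\bar g}(U)=b_g(U^0),
        \qquad
        \partial f(U)=\bigl(\iota(b_g(U^a))\bigr)_{1\leq a\leq n-1},
        \qquad
        f(\min\Ca)=\iota(b_g(\Ca)).
\end{equation}

\begin{proposition}\label{prop:Psi}
The map $\Psi:V_{n,1}\to W_n$ is a bijection.  A set of pairs in $V_{n,1}$ is bounded if
and only if its image under $\Psi\times\Psi$ is bounded.
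\end{proposition}

\begin{proof}
Fix a hierarchy $\cH$.  Every member other than $\Ca$ equals $U^a$ for exactly one pair
$(U,a)$.  Hence \eqref{eq:Psi} is a bijection between the finitely supported functions
$b_g$ and the triples $(b_{\bar g},\partial f,f(\min\Ca))$ whose first two entries are
finitely supported.  By Lemma~\ref{lem:coordinates}, $\Psi$ is a bijection.

The values $b_{\bar g}(U)$ and $\partial f(U)$ determine, and are determined by, the
values of $b_g$ on the children of $U$.  So if $g$ and $h$ agree below $\cU$, then
$\Psi(g)$ and $\Psi(h)$ agree below $\cU$.  Conversely, if $\Psi(g)$ and $\Psi(h)$ agree
below $\cU$, then $g$ and $h$ agree below the partition formed by the $n|\cU|$ children of
the members of $\cU$.  Now apply Lemma~\ref{lem:agree}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be $V$ or $T$.  Neither $\cS$ nor its bounded sets of pairs depend on the number
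of roots.  By Propositions~\ref{prop:code} and~\ref{prop:sorting}, the composition
\[
        \Theta:\ X_{n,r}\xrightarrow{\ \pi_r\ }\cS_r
        \xrightarrow{\ \Sigma_r^{-1}\ }\cS
        \xrightarrow{\ \Sigma_s\ }\cS_s
        \xrightarrow{\ \pi_s^{-1}\ }X_{n,s}
\]
is a bijection.  By Propositions~\ref{prop:metric} and~\ref{prop:sorting}, each of the
four maps preserves bounded sets of pairs in both directions.  Lemma~\ref{lem:criterion}
shows that $\Theta$ is a bi-Lipschitz equivalence.
\end{proof}

Note that if $g$ fixes $\omega$, then all the signs in its code are positive, and the code
is fixed by $\Sigma_r$ and $\Sigma_s$.  On the stabilizer of $\omega$, the map $\Theta$ is
therefore conjugation by the increasing homeomorphism $\Ca_r\to\Ca_s$ which extends
$\kappa_s^{-1}\circ\kappa_r$.

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Combine Proposition~\ref{prop:Psi} with Lemma~\ref{lem:criterion}.
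\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The quasi-isometries in (1) are given by Theorem~\ref{thm:main}.

Let $Q$ be the quotient of a finite-index subgroup of $V_{n,r}$ by a finite normal
subgroup.  Since $V_{n,r}^+$ is infinite and simple, it lies in the finite-index subgroup
and embeds in $Q$.  Its image is the smallest finite-index subgroup of $Q$.  Thus $Q$
determines $V_{n,r}^+$ up to isomorphism, and the assertion about $V_{n,r}$ in (1) follows
from \eqref{eq:pardo}.

For the groups $T_{n,r}$, it suffices to show that a divisor $k$ of $n-1$ is the order of
an element of $T_{n,r}$ if and only if $k$ divides $r$.  If $k$ divides $r$, take a cyclic
rotation of the roots.  Conversely, let $t\in T_{n,r}$ have order $k$.  A power of $t$
which fixes a point is an automorphism of finite order of a linearly ordered set, and so
is trivial.  Hence $\langle t\rangle$ acts freely on $\Ca_r$ and has a clopen fundamental
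domain.  Partition this domain into $m$ cones on which all powers of $t$ are canonical.
Their translates partition $\Ca_r$ into $km$ cones.  Thus $km\equiv r\pmod{n-1}$, and $k$
divides $r$.

Finally, $V_{n,r}$ is quasi-isometric to $W_n$ by Theorems~\ref{thm:main}
and~\ref{thm:labels}.  The subgroup $M$ of $W_n$ is infinite, abelian and normal.  Hence
every quotient of a finite-index subgroup of $W_n$ by a finite normal subgroup has an
infinite abelian normal subgroup.  A group $Q$ as above has no such subgroup, since it
would meet the nonabelian simple group $V_{n,r}^+$ in an infinite abelian normal subgroup.
Therefore $W_n$ is not virtually isomorphic to $V_{n,r}$, which proves (2).
\end{proof}

\end{document}
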